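\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Cones over positive knots]{Cones over positive knots and closed incompressible surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Ozawa's theorem that every closed incompressible surface in the complement of a positive knot contains a loop having non-zero linking number with the knot, and of its extension to links.
The point is that a positive knot always pierces its own vertical cone in the same direction.
\end{abstract}

\maketitle

\section{Introduction}
An oriented knot or link $K$ in $S^3$ is {\it positive} when it admits a diagram without negative crossings.
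If $K$ is a knot and $F$ is a closed surface in $S^3-K$, the linking numbers $\lk(l,K)$ of the loops $l$ in $F$ form a subgroup of $\mathbb{Z}$.
Its non-negative generator is the {\it order} $o(F;K)$ (\cite{O1}).
Surfaces are connected throughout, and a sphere counts as incompressible when it bounds no ball in $S^3-K$.

We give a new proof of the main theorem of Ozawa's paper \cite{O2}.

\begin{theorem}[Ozawa]\label{main}
If $K$ is a positive knot, then $o(F;K)\ne 0$ for every closed incompressible surface $F$ in $S^3-K$.
\end{theorem}

A Seifert surface is {\it free} when its complement has free fundamental group.
By \cite[Theorem 1.1]{O1}, the complement of a knot with a non-free incompressible Seifert surface contains a closed incompressible surface of order zero.
This yields the following consequence, which Boninger used to show that positive knots are band prime (\cite{B}).

\begin{corollary}[Ozawa]
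All incompressible Seifert surfaces of a positive knot are free.
\end{corollary}

As in \cite{O2}, the argument applies to links and recovers the next fact, which can also be seen from the linking numbers of the components.

\begin{theorem}\label{split}
A link with a connected positive diagram is non-split.
\end{theorem}

Ozawa's proof puts $F$ in a minimal position with respect to vertical disks attached to the bridges of a diagram.
It then uses the signs of the crossings to restrict the faces of the resulting oriented graph on $F$, and traces a loop from face to face.
We also use vertical disks and a count of crossings, but our disk is the cone over the whole knot, the classical device for reading linking numbers from a diagram.
If $F$ had order zero, its curves on the cone could enclose no point of $K$.
The Wirtinger generators could then be pushed off $F$, which is impossible for an incompressible surface.
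No normal form, minimality argument or graph is needed: $F$ is only put in general position, and the remaining ingredients are textbook facts about fundamental groups.

The paper \cite{O2} also contains a separate theorem on the primeness of positive links, which we do not treat.
Feller, Lewark and Orbegozo Rodriguez have reproved and extended that theorem (\cite{FLO}).

\section{Proof of Theorems \ref{main} and \ref{split}}
We prove the general form of the result, \cite[Theorem 2.1]{O2}.

\begin{theorem}[Ozawa]\label{general}
For a closed incompressible surface $F$ in the complement of a positive knot or link $K$, one of the following is true.
\begin{enumerate}
\item[(1)] Some loop $l$ in $F$ satisfies $\lk(l,K)\ne 0$.
\item[(2)] $F$ is a sphere which splits $K$, and $K$ has no connected positive diagram.
\end{enumerate}
\end{theorem}

Theorem \ref{main} follows because knot diagrams are connected, and Theorem \ref{split} because (1) fails for a sphere.
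We allow loops to be singular.
This makes no difference to (1), since simple loops generate $H_1(F)$.

Write $S^3=\mathbb{R}^3\cup\{\infty\}$, $e=(0,0,1)$ and $X=S^3-K$.
Place $K$ in $\mathbb{R}^3$ so that its projection along $e$ is a given positive diagram.
For each component $K_j$ of $K$, define the {\it cone} over $K_j$ by
\[
D_j=(K_j\times[0,\infty])/(K_j\times\{\infty\}),\qquad f_j:D_j\to S^3,\quad f_j(u,t)=u+te.
\]
Thus $D_j$ is a disk, and $f_j$ sends its boundary to $K_j$ and its center to $\infty$.
An interior point of $D_j$ which is sent into $K$ is called a {\it puncture}.

\begin{lemma}\label{count}
Let $\delta\subset\operatorname{int}D_j$ be a disk with no puncture on its boundary.
Then $|\lk(f_j(\partial\delta),K)|$ is the number of punctures in $\delta$.
\end{lemma}

\begin{proof}
A point $(u,t)$ is a puncture exactly when $u$ and $u+te$ are the lower and upper points of a crossing.
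Let $v_-$ and $v_+$ be the tangent vectors of $K$ at these two points.
The sign of the intersection of $f_j$ with $K$ at the puncture is the sign of $\det(v_-,e,v_+)=\det(v_+,v_-,e)$, which is the sign of the crossing.
So all these intersections are transverse and have the same sign.
The lemma follows, since the linking number is the algebraic intersection number of $K$ with the singular disk $f_j|_\delta$.
\end{proof}

The next lemma does not require incompressibility.

\begin{lemma}\label{onto}
Suppose that the diagram is connected, and let $F\subset X$ be a closed surface all of whose loops have linking number zero with $K$.
Then $K$ lies in one component $U$ of $S^3-F$, and $\pi_1(U-K)\to\pi_1(X)$ is surjective.
\end{lemma}

\begin{proof}
After a small isotopy, $F$ misses $\infty$ and is transverse to every $f_j$.
Then $f_j^{-1}(F)$ consists of finitely many disjoint circles in $\operatorname{int}D_j$.
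Let $E_j$ be the union of the disks bounded by the outermost circles.
These disks are disjoint and cover $f_j^{-1}(F)$.
By Lemma \ref{count} and the hypothesis on $F$, {\it there is no puncture in $E_j$}.

Fix $\varepsilon>0$ smaller than the distance from $K$ to $F$.
Call a point $a\in K$ {\it visible} if no point of $K$ lies vertically above it, and in that case let $\rho_a$ be the vertical path in $X$ from $\infty$ down to $a+\varepsilon e$.
For visible points $a$ and $b$, write $a\sim b$ if $\rho_a^{-1}\rho_b$ is homotopic in $X$, relative to its ends, to a path which misses $F$.
This is an equivalence relation.
We claim that it has only one class.

Let $a=f_j(u,t)$ be a visible point lying on or above $K_j$.
Then $(u,t)$ is a boundary point or a puncture of $D_j$, so it lies outside $E_j$.
By the choice of $\varepsilon$, so does $(u,t+\varepsilon)$, and $\rho_a$ is the image of the radial segment from the center of $D_j$ to this point.
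Hence, if $b$ is another visible point on or above $K_j$, then $\rho_a^{-1}\rho_b$ is the image of a path in $\operatorname{int}D_j$ which avoids the punctures and has both ends outside $E_j$.
Push this path off each disk of $E_j$ by a homotopy inside a slightly larger disk.
The homotopy meets no puncture, so its image lies in $X$, and $a\sim b$.
At a crossing between $K_i$ and $K_j$, the upper point is visible and lies on or above both components.
Since the diagram is connected, the claim follows.

Fix a visible point $b$, and let $U$ be the component of $S^3-F$ containing it.
By the claim, $U$ contains every visible point, and hence contains $K$.
By the Wirtinger presentation (\cite[3.D]{R}), the group $\pi_1(X,b+\varepsilon e)$ is generated by loops
\[
(\rho_b^{-1}\rho_a)\,m_a\,(\rho_b^{-1}\rho_a)^{-1},
\]
where $a$ is visible and $m_a$ is a meridian loop staying within distance $\varepsilon$ of $a$.
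Since $m_a$ misses $F$ and $b\sim a$, each generator is represented by a loop in $U-K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Being two-sided and incompressible, $F$ is $\pi_1$-injective in $X$ by the loop theorem (\cite[Chapter 6]{H}).

First suppose that $K$ has a connected positive diagram, as it does if it is a knot.
We show that (1) holds.
If not, take $U$ as in Lemma \ref{onto}, and put $M=\overline{U}-K$ and $N=S^3-U$.
By van Kampen's theorem,
\[
\pi_1(X)=\pi_1(M)*_{\pi_1(F)}\pi_1(N).
\]
The two factors of an amalgamated free product embed in it and meet exactly in the amalgamated subgroup (\cite[I.1.2]{S}).
Here the first factor is the whole group by Lemma \ref{onto}, so $\pi_1(F)\to\pi_1(N)$ is an isomorphism.
But $N$ is a compact orientable 3-manifold with boundary $F$, so the kernel of $H_1(F;\mathbb{Q})\to H_1(N;\mathbb{Q})$ has dimension equal to the genus of $F$ (\cite[Chapter 8]{L}).
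Therefore $F$ is a sphere, and $N\subset X$ is a ball by Alexander's theorem.
This contradicts the incompressibility of $F$.

Now suppose that $K$ has no connected positive diagram.
If $F$ is a sphere, then it splits $K$ since it bounds no ball in $X$, and (2) holds.
Otherwise, let $L_1,\dots,L_r$ be the sublinks given by the connected components of a positive diagram.
Then $\pi_1(X)$ is the free product of the groups $\pi_1(S^3-L_i)$, and the inclusion $X\subset S^3-L_i$ induces the projection to the $i$-th factor.
The surface group $\pi_1(F)$ is neither infinite cyclic nor a non-trivial free product.
By the Kurosh subgroup theorem (\cite[I.5.5]{S}), it is therefore conjugate into one factor, say the first.
Thus $F$ is incompressible in $S^3-L_1$, and $\lk(l,K)=\lk(l,L_1)$ for every loop $l$ in $F$.
The connected case, applied to $L_1$, gives (1).
\end{proof}

\begin{remark}
The hypothesis on linking numbers in Lemma \ref{onto} was used only for the circles of $f_j^{-1}(F)$.
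So if $K$ is a knot with a positive diagram of $c$ crossings and $F$ is incompressible, one of these circles encloses at least one of the $c$ punctures.
Lemma \ref{count} then sharpens Theorem \ref{main} to $1\le o(F;K)\le c$.
\end{remark}

\end{document}
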